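\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\im}{Im}
\newcommand{\St}{\mathrm{St}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Euler Characteristics of Cusped Orbifolds]{Super-Exponential Growth of Euler Characteristic for Cusped Complex Hyperbolic Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The volume of a complex hyperbolic $n$-orbifold is proportional to its Euler characteristic $\chi$. Emery and Stover showed that the least value of $|\chi|$ among cusped arithmetic orbifolds grows super-exponentially with $n$. Here super-exponential growth is proved without arithmeticity: for large $n$, each cusp of any finite volume complex hyperbolic $n$-orbifold contributes at least $(n/\log^{10}n)^n$ to $|\chi|$. As an application, only finitely many cusped complex hyperbolic orbifolds, in all dimensions $n\geq 2$ taken together, have $|\chi|$ below a given bound.
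\end{abstract}


\maketitle

\section{Introduction}

In \cite{ES}, Emery and Stover studied the smallest orbifolds $M=\mathbb{H}^n_{\C}/\Gamma$ with $\Gamma$ a nonuniform arithmetic lattice in $\PU(n,1)$. They compared different dimensions by means of the orbifold Euler characteristic, which in holomorphic sectional curvature $-1$ satisfies
\begin{equation}\label{GB}
|\chi(M)|=\frac{(n+1)!}{(4\pi)^n}\vol(M),
\end{equation}
and they proved that its least value grows super-exponentially with $n$. Their proof rests on Prasad's volume formula, but lattices in $\PU(n,1)$ need not be arithmetic. Since the smallest orbifolds are expected to be arithmetic, super-exponential growth should hold for all lattices. (See \cite{Bel} for the same questions in real hyperbolic geometry.) We prove that it does hold for all nonuniform lattices. Precisely, we show in Theorem \ref{main} that for all large $n$, a finite volume complex hyperbolic $n$-orbifold with $\nu$ cusps satisfies
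$$|\chi(M)|\geq \nu\left(\frac{n}{\log^{10}n}\right)^n .$$

To our knowledge, not even a positive lower bound for $|\chi|$ independent of $n$ has appeared before. The bound of Adeboye and Wei \cite{AW}, which holds for all orbifolds, decays like $\exp(-cn^2\log n)$; see also \cite{AWW}. Bounds in terms of the number of cusps were given by Hersonsky and Paulin \cite{HP}, Parker \cite{Par} and Hwang \cite{Hw}. Bakker and Tsimerman \cite{BT} obtain a super-exponential bound for $|\chi|$ when $M$ is a manifold with smooth toroidal compactification.

The difficulty for orbifolds is that a cusp group can have more than $n!$ distinct rotational parts, and then the cusp really is small. For instance, the standard maximal cusp of $\PU(n,1;\Z[e^{2\pi i/3}])$ has volume $3^{n/2}/(6^{n-1}n!)$, so its contribution to \eqref{GB} tends to zero. The volume has to be found outside the cusp.

We find it with the method that Adams \cite{Ad2} used to classify cusps of small waist size in hyperbolic 3-manifolds. Two horoballs that are known to exist must either coincide or satisfy an inequality, and enough such inequalities exclude a whole region of parameters. Here we compare a horoball with its images under a large number of rotations in the cusp group. (Single rotations were used in this way for 3-orbifolds by Meyerhoff \cite{Mey} and Adams \cite{Ad1}.) In Section 2 we show that $k$ rotations in orthogonal directions clear a region of the cusp diagram down to a height of order $1/k$. In Section 3 we show that a cusp group with many rotational parts contains $n/(\log n)^{O(1)}$ such rotations. That step uses the classification of finite simple groups. Section 4 gives an application to finiteness across all dimensions.

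Note that our lower bound for $\log|\chi|$ is $(1-o(1))\,n\log n$, while the arithmetic minimum is of order $n^2\log n$. We do not reach that rate. Nor do we show that the smallest orbifolds are arithmetic, or that their Riemannian volumes tend to infinity.

\medskip

Here is the setting. Let $n\geq 2$ and $m=n-1$. We use the Siegel model
$$\mathbb{H}^n_{\C}=\{x=(z,\tau)\in\C^m\times\C : y(x)>0\},\qquad y(x)=\im\tau-\tfrac12|z|^2 .$$
We call $y$ the height. With $t=\operatorname{Re}\tau$, the volume element is $2^m y^{-n-1}\,dz\,dt\,dy$, where $dz$ is Lebesgue measure on $\C^m$. The boundary consists of $\infty$ and the points $q=(z_q,\tau_q)$ of height $0$. Put
$$K(x,x')=\tau-\overline{\tau'}-i\langle z,z'\rangle ,$$
so that
\begin{equation}\label{imK}
\im K(x,x')=y(x)+y(x')+\tfrac12|z-z'|^2 .
\end{equation}
The function $K$ is invariant under $U(m)$, acting on $z$, and under the Heisenberg translations
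$$P_{a,s}(z,\tau)=\big(z+a,\ \tau+i\langle z,a\rangle+\tfrac i2|a|^2+s\big),\qquad a\in\C^m,\ s\in\R .$$
The translations $P_{0,s}$ are called vertical. The commutator of $P_{a,s}$ and $P_{a',s'}$ is the vertical translation by $\pm2\im\langle a,a'\rangle$.

Let $\Gamma<\PU(n,1)$ be a nonuniform lattice. Its cusps correspond to its orbits of parabolic fixed points. Place one such point at $\infty$. The stabilizer $\Gamma_\infty$ preserves $y$, and acts on the $z$-coordinate by Euclidean isometries. By Auslander's theorem \cite{Aus}, its translations form a lattice in the Heisenberg group, of finite index in $\Gamma_\infty$. They project onto a lattice $\Lambda\subset\C^m$. The quotient of $\Gamma_\infty$ by its translations is a finite group $G<U(m)$ that preserves $\Lambda$, called the \emph{rotation group} of the cusp. The vertical translations in $\Gamma_\infty$ form an infinite cyclic group, and we rescale so that it is generated by $P_{0,1}$.

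To compare cusps, give $\C\times\C^m\times\C$ the Hermitian form
$$B\big((\alpha,z,\beta),(\alpha',z',\beta')\big)=i(\alpha\overline{\beta'}-\beta\overline{\alpha'})+\langle z,z'\rangle ,$$
and lift $x$ to $\hat x=(\tau,z,1)$. Then $B(\hat x,\hat x')=iK(x,x')$. For a null vector $v$, let $T_v(X)=X+iB(X,v)v$. Each parabolic fixed point $q$ is represented by a null vector $v_q$ such that $T_{v_q}$ generates the vertical translations of $\Gamma$ at $q$. These vectors are unique up to scalars of modulus one, and up to such scalars they are permuted by $\Gamma$. We may take $v_\infty=(1,0,0)$, and $v_q=c_q\hat q$ with $c_q>0$ for $q\neq\infty$. The height as seen from $q$ is
$$y_q(x)=\frac{-B(\hat x,\hat x)}{2|B(\hat x,v_q)|^2}.$$
Thus $y_\infty=y$, and $y_q(x)=y(x)/(c_q^2|K(x,q)|^2)$ for $q\ne\infty$.

The horoball at $q$ is the set $\{y_q>1\}$. It is large when $c_q$ is small, and we think of the points $z_q$, labelled by the numbers $c_q$, as the cusp diagram. The \emph{cell} $D_q$ is the set where $y_q>y_{q'}$ for every other parabolic fixed point $q'$. The cells are disjoint and are permuted by $\Gamma$. Hence $\vol(M)$ is at least the sum of the numbers $\vol(D_q/\Gamma_q)$, one for each cusp. Note that
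\begin{equation}\label{cell}
D_\infty=\{x : c_q|K(x,q)|>1\text{ for all parabolic fixed points }q\neq\infty\}.
\end{equation}
The role of waist size is played by $w=\inf_q c_q$. It is the length of the loop generated by $P_{0,1}$ on the boundary of $\{y>1/w\}$, the largest horoball in $D_\infty$.

The following three lemmas collect known facts. The first two underlie the cusp estimates of \cite{HP} and \cite{Par}, and we include their short proofs in our normalization.

\begin{lemma}[Shimizu's inequality]\label{shimizu}
We have $w\geq1$. If $q,q'\neq\infty$ are distinct parabolic fixed points, then $c_qc_{q'}|K(q,q')|\geq1$.
\end{lemma}

\begin{proof}
Both claims say that $|B(v_q,v_{q'})|\geq 1$ for distinct $q$ and $q'$. The maps $T_{v_q}$ and $T_{v_{q'}}$ preserve the plane spanned by $v_q$ and $v_{q'}$, and are trivial on its orthogonal complement. So their restrictions generate a discrete subgroup of $\mathrm{SL}_2(\C)$. These restrictions are
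$\left(\begin{smallmatrix}1&\alpha\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\ \beta&1\end{smallmatrix}\right)$, with $|\alpha|=|\beta|=|B(v_q,v_{q'})|\neq0$. The classical Shimizu lemma gives $|\alpha\beta|\geq1$.
\end{proof}

\begin{lemma}\label{covol}
Let $W\subset\C^m$ be a complex subspace of dimension $j$ such that $\Lambda\cap W$ is a lattice in $W$. Then $\Lambda\cap W$ has covolume at least $2^{-j}$.
\end{lemma}

\begin{proof}
By the commutator formula, the alternating form $2\im\langle\ ,\ \rangle$ is integral on $\Lambda$. Its Pfaffian on $\Lambda\cap W$ is, up to sign, $2^j$ times the covolume, and is a nonzero integer.
\end{proof}

Let $\St_d$ be the representation of $\Alt(d)$ on the vectors in $\Q^d$ with coordinate sum zero. Let $\varphi$ be Euler's function. All logarithms are natural.

\begin{lemma}\label{facts}
There are absolute constants $d_0\geq8$ and $C$ for which the following hold.
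\begin{enumerate}
\item (Minkowski \cite{Min}) The order of a finite subgroup of $\GL_b(\Q)$ divides $(2b)!$, so it is at most $(4b^2)^b$. It has no prime factor greater than $b+1$.

\item (Collins \cite{Col}) For $m\geq71$, a finite subgroup of $\GL_m(\C)$ has an abelian normal subgroup of index at most $(m+1)!$.

\item (Praeger and Saxl \cite{PS}) A primitive subgroup of $\Sym(d)$ that does not contain $\Alt(d)$ has order less than $4^d$.

\item (Schur \cite{Sch}, Rasala \cite{Ras}) For $d\geq d_0$, a nontrivial irreducible complex representation of the double cover of $\Alt(d)$ either is $\St_d\otimes\C$ or has degree at least $d^2/5$.

\item (Landazuri and Seitz \cite{LS}, with the classification of finite simple groups) Let $E$ be a finite quasisimple group whose simple quotient is not $\Alt(d)$ with $d\geq d_0$. If $E$ has a nontrivial complex representation of degree $l$, then $|\Aut E|\leq\exp(C\log^2 l)$.

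\item (P. Hall, see \cite[23.9]{Asch}) Let $\ell$ be a prime. A finite $\ell$-group whose characteristic abelian subgroups are all cyclic has a subgroup of index at most $2$ that is cyclic, or is a central product of a cyclic group and an extraspecial group.

\item (Scott \cite{Sco}) Suppose that a subgroup of a finite product of nonabelian finite simple groups projects onto every factor. Then the factors can be partitioned into classes so that the subgroup is a direct product of full diagonal subgroups, one for each class.
\end{enumerate}
\end{lemma}

Statement (5) is the form in which we need \cite{LS}. For a group of Lie type of rank $r$ over a field with $f$ elements, that paper bounds $\log l$ below by a constant times $r\log f$, while $\log|\Aut E|=O(r^2\log f)$.

\section{Missing Horoballs}

A part of the cusp diagram that is far from all large horoballs lies under a large part of the cell. To make this precise, for $R>0$ let
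$$Y_R=\{z\in\C^m : |z-z_q|^2>2/c_q\text{ for every $q$ with }c_q<R\}.$$
This set is invariant under $\Gamma_\infty$.

\begin{lemma}\label{over}
For every $R>0$,
$$\vol(D_\infty/\Gamma_\infty)\geq\frac{2^mR^n}{n|G|}\,\vol(Y_R/\Lambda).$$
In particular, $\vol(D_\infty/\Gamma_\infty)\geq w^n/(n|G|)$.
\end{lemma}

\begin{proof}
Suppose that $x=(z,\tau)$ has $z\in Y_R$ and $y(x)>1/R$. By \eqref{imK},
$$c_q|K(x,q)|\geq c_q\,y(x)+\tfrac12c_q|z-z_q|^2 .$$
The first term exceeds $1$ if $c_q\geq R$, and the second exceeds $1$ if $c_q<R$. So $x\in D_\infty$ by \eqref{cell}. Modulo the translations in $\Gamma_\infty$, these points fill a set of volume
$$2^m\vol(Y_R/\Lambda)\int_{1/R}^\infty y^{-n-1}\,dy .$$
The translations have index $|G|$, which gives the first claim. For the second, note that $Y_w=\C^m$ and apply Lemma \ref{covol}.
\end{proof}

We now compare a horoball with its images under $\Gamma_\infty$. Each image has the same value of $c_q$, so Lemma \ref{shimizu} gives an inequality unless the two horoballs coincide. Translations and rotations give one inequality each.

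\begin{lemma}[Translation inequality]\label{translation}
Every nonzero $a\in\Lambda$ satisfies $|a|\geq 1/(2w^3)$.
\end{lemma}

\begin{proof}
Choose $P=P_{a,s}\in\Gamma_\infty$ and a parabolic fixed point $q\neq\infty$, and put $c=c_q$. Since $P^j=P_{ja,js}$, we compute
$$K(P^jq,q)=j\theta+\tfrac i2j^2|a|^2,\qquad \theta=s-2\im\langle z_q,a\rangle .$$
By Dirichlet's approximation theorem, there is a $j$ with $1\leq j\leq2c^2$ such that $j\theta$ is within $1/(2c^2)$ of an integer. So some image $q'$ of $P^jq$ under a power of $P_{0,1}$ has $|\operatorname{Re}K(q',q)|\leq1/(2c^2)$. Since $q'\neq q$, Lemma \ref{shimizu} gives
$$\frac1{c^2}\leq|K(q',q)|\leq\frac1{2c^2}+\frac{j^2|a|^2}2 .$$
Hence $|a|\geq1/(jc)\geq1/(2c^3)$. Now let $c$ approach $w$.
\end{proof}

By a \emph{rotation} we mean a nontrivial element $\gamma\in\Gamma_\infty$ of finite order. Let $g$ be its image in $G$. The \emph{support} of $\gamma$, or of $g$, is the nonzero complex subspace $(g-1)\C^m$. The fixed set of $\gamma$ in $\C^m$ is a translate of the orthogonal complement of the support. We call it the \emph{axis} of $\gamma$.

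\begin{lemma}[Rotation inequality]\label{rotation}
Let $\gamma$ be a rotation and $q\neq\infty$ a parabolic fixed point. The distance from $z_q$ to the axis of $\gamma$ is either $0$ or at least $1/(\sqrt2\,c_q)$.
\end{lemma}

\begin{proof}
After conjugating by a translation, we may assume that the axis contains $0$. Then $\gamma(z,\tau)=(gz,\tau+s)$, and $s=0$ because $\gamma$ has finite order. Let $z'$ be the orthogonal projection of $z_q$ to the support, so that $|z'|$ is the distance in question. Then
$$|K(\gamma q,q)|=|\langle(1-g)z',z'\rangle|\leq2|z'|^2 .$$
If $z'\neq0$, then $\gamma q\neq q$, and Lemma \ref{shimizu} gives $2c_q^2|z'|^2\geq1$.
\end{proof}

Thus each axis is surrounded by a gap of width about $1/c$ in which no horoball with $c_q\le c$ is centered. One gap is too narrow for Lemma \ref{over}, which asks for a distance of about $1/\sqrt c$. But gaps in orthogonal directions combine by the Pythagorean theorem, and a constant times $c$ of them suffice. The next lemma arranges this for all sizes of horoball at once.

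\begin{lemma}\label{void}
Let $\gamma_1,\dots,\gamma_k$ be rotations with pairwise orthogonal supports, and let $\rho_j(z)$ be the distance from $z$ to the axis of $\gamma_j$. If
\begin{equation}\label{shell}
25/j\leq\rho_j(z)\leq50/j\qquad\text{for }j=1,\dots,k,
\end{equation}
then $z\in Y_{k/300}$.
\end{lemma}

\begin{proof}
Suppose that $c=c_q<k/300$, and let $J=\lceil142c\rceil$. Since $c\geq1$, we have $J\leq150c$. For $J\leq j\leq k$,
$$\rho_j(z)\leq\frac{50}{142c}<\frac1{2\sqrt2\,c}.$$
In either case of Lemma \ref{rotation}, it follows that $|\rho_j(z)-\rho_j(z_q)|\geq\rho_j(z)\geq25/j$. Therefore the projection of $z-z_q$ to the support of $\gamma_j$ has length at least $25/j$. The supports are orthogonal, so
$$|z-z_q|^2\geq\sum_{j=J}^k\frac{625}{j^2}\geq625\left(\frac1J-\frac1{k+1}\right)\geq625\left(\frac1{150c}-\frac1{300c}\right)>\frac2c ,$$
as required.
\end{proof}

\begin{lemma}\label{gain}
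Suppose that $\Gamma_\infty$ contains $k$ rotations with pairwise orthogonal supports, of total complex dimension $s$. Then
$$\vol(D_\infty/\Gamma_\infty)\geq\frac{(k/300)^n}{n\,|G|\,m^{8s}} .$$
\end{lemma}

\begin{proof}
Put $R=k/300$. If $w\geq R$, the claim follows from Lemma \ref{over}. So assume that $w<R$. Then $300<k\leq m$ and $w<m$.

Let $g_1,\dots,g_k\in G$ be the images of the rotations, and let $W$ be the sum of their supports. The function $\rho_j$ depends only on the projection to the $j$th support. So there is a point of $W$ at which $\rho_j=75/(2j)$ for every $j$. Let $\Omega\subset W$ be the open ball of radius $1/(8m^3)$ about this point. Every point of $\Omega+W^\perp$ satisfies \eqref{shell}, so $\Omega+W^\perp\subset Y_R$ by Lemma \ref{void}.

Suppose that two points of $\Omega+W^\perp$ differ by $a\in\Lambda$. The projection of $a$ to $W$ has length less than $1/(4m^3)$. So each $(g_j-1)a$ is a vector of $\Lambda$ of length less than $1/(2m^3)$, and it is zero by Lemma \ref{translation}. Hence $a\in W^\perp$. This shows that $\Omega\times\big(W^\perp/(\Lambda\cap W^\perp)\big)$ embeds in $Y_R/\Lambda$.

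The subspace $W^\perp$ is the common fixed space of the $g_j$. It is therefore complex, and $\Lambda\cap W^\perp$ is a lattice in it. By Lemma \ref{covol},
$$\vol(Y_R/\Lambda)\geq2^{-m}\vol(\Omega)=\frac{2^{-m}}{s!}\left(\frac{\pi}{64m^6}\right)^s\geq2^{-m}m^{-8s},$$
where we used $s!\leq m^s$ and $m>300$. Now apply Lemma \ref{over}.
\end{proof}

\section{Large Rotation Groups}

When $G$ is small, Lemma \ref{over} is already enough. When $G$ is large, we must produce the rotations for Lemma \ref{gain}. An element of $G$ need not come from a rotation, since all of its lifts might be screw motions. We first give a criterion that rules this out. It is a form of the stable element argument from group cohomology.

\begin{lemma}\label{lift}
Let $g\in G$ have prime order $p$, and let $\Lambda^g$ be the sublattice that it fixes. Suppose that $hgh^{-1}=g^r$ for some $h\in G$ and some $r\not\equiv1\pmod p$. Suppose also that $r^f\not\equiv1\pmod p$ whenever $f$ is the order of an eigenvalue of $h$ on $\Lambda^g$. Then $g$ is the image of a rotation.
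\end{lemma}

\begin{proof}
Put $S=1+g+\dots+g^{p-1}$. The $p$th power of a lift of $g$ acts on $\C^m$ as translation by a vector of $\Lambda^g$. Changing the lift by a translation over $a\in\Lambda$ adds $Sa$ to this vector. So we obtain a class $\theta(g)\in\Lambda^g/S\Lambda$. Taking the $r$th power of a lift, or conjugating it by a lift of $h$, shows that
$$r\,\theta(g)=\theta(g^r)=h\,\theta(g).$$
The group $\Lambda^g/S\Lambda$ is a quotient of $\Lambda^g/p\Lambda^g$. If $\theta(g)\neq0$, then $r$ is a root modulo $p$ of the characteristic polynomial of $h$ on $\Lambda^g$, and hence of one of its cyclotomic factors. This gives $r^f\equiv1$ for the order $f$ of some eigenvalue, contrary to hypothesis. So $\theta(g)=0$. Some lift of $g$ therefore acts on $\C^m$ with order $p$, and has a fixed point there.

Now let $\mathcal N$ be the quotient of the horosphere $\{y=1\}$ by the translations in $\Gamma_\infty$. It is a principal $\R/\Z$-bundle over the torus $X=\C^m/\Lambda$. The group $G$ acts on $\mathcal N$ by bundle automorphisms, and on $X$ by affine maps. We have just shown that the fixed set $X^g$ is nonempty, so it is a coset of the subgroup $Z=\ker(g-1)$ of $X$. We have $pZ\subset SX\subset Z$, and $SX$ is connected. Hence the components of $X^g$ form an affine space over $\mathbb F_p$, on which $h$ acts affinely.

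Replacing $h$ by $h^{p^j}$ for suitable $j$ preserves the relation $hgh^{-1}=g^r$ and makes the order of $h$ prime to $p$. Then $h$ fixes the barycenter of any of its orbits in this affine space. That is, $h$ preserves a component of $X^g$. On the fibers of $\mathcal N$ over that component, $g$ acts by adding a constant $\beta\in\frac1p\Z/\Z$. Conjugating by $h$ gives $r\beta=\beta$, so $\beta=0$. Thus $g$ fixes a point of $\mathcal N$, and some lift of $g$ fixes a point of $\mathbb H^n_\C$. By discreteness, that lift has finite order.
\end{proof}

Call a subgroup of $\GL_u(\Q)$ \emph{primitive} if it is irreducible and does not permute the summands of any decomposition of $\Q^u$ into two or more nonzero subspaces. The proof of the next lemma follows the analysis of primitive groups by Weisfeiler \cite{Wei} and Collins \cite{Col}.

\begin{lemma}\label{primitive}
Let $u$ be sufficiently large, and let $H<\GL_u(\Q)$ be a finite primitive group with $|H|\geq16^u$. Then $H$ has a normal subgroup $\Alt(d)$, with $d\geq d_0$, under which $\Q^u\cong\St_d\otimes\Q^b$ with trivial action on $\Q^b$. Moreover, $b\leq\log u$.
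\end{lemma}

\begin{proof}
The rational isotypic components of a normal subgroup are permuted by $H$, so there is only one. The complex irreducible constituents of a normal subgroup are therefore Galois conjugate, and each of them is faithful. In particular, an abelian normal subgroup $A$ is cyclic, and $\varphi(|A|)\leq u$.

Let $F$ be the Fitting subgroup of $H$. Taking $A=Z(F)$ shows that at most $1+\log_2u$ primes divide $|F|$. For each such prime $\ell$, Lemma \ref{facts}(6) applies to the Sylow $\ell$-subgroup of $F$. It gives a subgroup of index at most $2$, with cyclic center of order $\ell^c$ and with order $\ell^{c+2a}$, whose faithful irreducible characters have degree $\ell^a$. One of these characters occurs in $\C^u$, together with its Galois conjugates, of which there are at least $\varphi(\ell^c)$. Hence $u\geq\ell^{a+c}/2$, and the Sylow subgroup has order at most $8u^2$. So $|F|\leq\exp(O(\log^2u))$. Since $|\Aut F|\leq|F|^{\log_2|F|}$, we obtain
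$$|F|\,|\Aut F|\leq\exp(O(\log^4u)).$$

Let $E_1,\dots,E_t$ be the components of $H$, that is, its subnormal quasisimple subgroups. They commute with one another and are permuted by $H$. A complex irreducible constituent of their product is faithful, so it is a tensor product of nontrivial representations of the $E_j$. Their degrees $l_j$ satisfy $l_j\geq2$ and $\prod l_j\leq u$. In particular, $t\leq\log_2u$. The centralizer of $FE_1\cdots E_t$ in $H$ lies in $F$ (see \cite[\S31]{Asch}), so
$$|H|\leq|F|\,|\Aut F|\;t!\prod_j|\Aut E_j| .$$

If the simple quotient of $E_j$ is $\Alt(d)$ with $d\geq d_0$, then $l_j\geq d-1$ and $|\Aut E_j|\leq d!$. Call such a component large if $d-1>\sqrt u$. There is at most one large component. By Lemma \ref{facts}(5), all of the other factors in the last display have product at most $\exp(O(\sqrt u\log^2u))$, which is less than $2^u$. So a large component exists, it is normal in $H$, and
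$$8^u\leq d!\leq d^{\,d-1}.$$

It follows that $u\leq\frac12(d-1)\log d<d^2/5$. By Lemma \ref{facts}(4), every constituent of the large component is $\St_d$. Hence this component is $\Alt(d)$, and $\Q^u\cong\St_d\otimes\Q^b$. Finally, $b=u/(d-1)\leq\frac12\log(u+1)\leq\log u$.
\end{proof}

We can now produce the rotations. For permutation groups, Kempe, Pyber and Shalev \cite{KPS} showed that large order forces an element of small support. We need a version for integral linear groups that gives many elements, all satisfying Lemma \ref{lift}.

\begin{lemma}\label{many}
Put $N=2m$ and $L=\log N$. If $m$ is sufficiently large and $|G|\geq(60L^4)^N$, then $\Gamma_\infty$ contains at least $N/(4L^3)$ rotations with pairwise orthogonal supports.
\end{lemma}

\begin{proof}
We regard $G$ as acting on $V=\Lambda\otimes\Q\cong\Q^N$.

\emph{Step 1: an extremal subgroup.} Consider a subgroup $H\leq G$ together with an $H$-invariant decomposition $V=U_0\oplus U_1\oplus\dots\oplus U_t$, where $H$ is trivial on $U_0$ and $u_i=\dim U_i\geq1$ for $i\geq1$. Choose these so as to maximize
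$$\Phi=\log|H|-\sum_{i=1}^t u_i\left(\log(8L^4)+\frac{\log u_i}{L}\right).$$
Since $60>8e^2$, the choice $H=G$ and $U_1=V$ shows that $\Phi\geq N$. In particular,
\begin{equation}\label{Hlarge}
|H|\geq e^N(8L^4)^{u_1+\dots+u_t}.
\end{equation}
For $i\geq1$, let $H_i$ be the image of $H$ in $\GL(U_i)$. Maximality has three consequences.

\begin{enumerate}
\item[(a)] We have $|H_i|\geq(8L^4)^{u_i}$. Otherwise we could increase $\Phi$ by passing to the kernel of $H\to H_i$ and adding $U_i$ to $U_0$.

\item[(b)] The space $U_i$ is irreducible, since splitting it would decrease $\sum u_i\log u_i$.

\item[(c)] Suppose that $U_i$ is a direct sum of $d\geq2$ nonzero subspaces permuted by $H$. By (b) they have a common dimension $b$. Then $b\leq L$. Indeed, we may pass to the kernel of the permutation action and replace $U_i$ by these $d$ subspaces. This changes $\Phi$ by at least $(db/L)\log d-d\log d$, which is positive if $b>L$.
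\end{enumerate}

By (a) and Lemma \ref{facts}(1), we have $u_i\geq L^2$. So every $u_i$ is large.

\emph{Step 2: the structure of each $H_i$.} We define a homomorphism $\psi_i:H_i\to\Sym(d_i)$ whose image contains $\Alt(d_i)$. There are two cases.

Suppose that $H_i$ is not primitive. Write $U_i$ as a direct sum of $d_i\geq2$ subspaces permuted by $H_i$, with $d_i$ as small as possible. Call them blocks, and let $\psi_i$ be the action on them. By (b) and the minimality of $d_i$, this is a primitive permutation action. By (c), the blocks have dimension $b\leq L$. So Lemma \ref{facts}(1) gives $|\ker\psi_i|\leq(4L^2)^{u_i}$. By (a), the image has order at least $(2L^2)^{u_i}>4^{d_i}$. It therefore contains $\Alt(d_i)$, by Lemma \ref{facts}(3).

Suppose that $H_i$ is primitive. Lemma \ref{primitive} gives a normal subgroup $\Alt(d_i)$ and an isomorphism $U_i\cong\St_{d_i}\otimes\Q^b$ with $b\leq L$. Let $\psi_i:H_i\to\Aut(\Alt(d_i))=\Sym(d_i)$ be conjugation. Since $\St_{d_i}$ is absolutely irreducible, the kernel of $\psi_i$ lies in $1\otimes\GL_b(\Q)$. Again $|\ker\psi_i|\leq(4L^2)^{u_i}$. The preimage of $\Alt(d_i)$ is $\Alt(d_i)\times\ker\psi_i$, so an element whose image $\sigma$ is even has the form $\sigma\otimes\xi$ with $1\otimes\xi\in\ker\psi_i$.

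In both cases $d_i\leq u_i+1$, and
$$d_i^{\,d_i-1}\geq d_i!\geq(2L^2)^{u_i}.$$
Hence $d_i\geq2L^2$.

\emph{Step 3: counting cycles.} Let $\psi:H\to\prod_i\Sym(d_i)$ be the product of these maps, and let $\Delta=\psi(H)\cap\prod_i\Alt(d_i)$. Then $\Delta$ has index at most $2^t$ in $\psi(H)$. It contains the commutator subgroup of $\psi(H)$, so it projects onto each $\Alt(d_i)$. By Lemma \ref{facts}(7), it is a direct product of diagonal subgroups $\Delta_\alpha\cong\Alt(\delta_\alpha)$ that involve disjoint sets of indices $i$. Since $\delta_\alpha>6$, we can renumber the permuted sets so that $\Delta_\alpha$ acts by the same permutations in each factor that it involves.

The kernel of $\psi$ embeds in $\prod_i\ker\psi_i$. Therefore
$$|H|\leq(8L^2)^{u_1+\dots+u_t}\prod_\alpha\delta_\alpha! ,$$
and \eqref{Hlarge} gives $\prod_\alpha\delta_\alpha!\geq e^N$. Since $\delta_\alpha\leq N+1$, we have $\delta_\alpha!\leq N^{\delta_\alpha}$. Hence $\sum_\alpha\delta_\alpha\geq N/L$.

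Choose a prime $p$ with $L^2\leq p\leq2L^2$. Since $\varphi(j)\geq j^{2/3}$ for large $j$, we may assume that
\begin{equation}\label{prime}
p>L+1\qquad\text{and}\qquad\varphi\big((p-1)/2\big)>L .
\end{equation}
We have $\delta_\alpha\geq p$, so $\Delta_\alpha$ contains $\lfloor\delta_\alpha/p\rfloor\geq\delta_\alpha/(2p)$ disjoint $p$-cycles. Fix such a family for every $\alpha$. Altogether this gives at least $N/(4L^3)$ cycles.

\emph{Step 4: orthogonal supports.} By \eqref{prime} and Lemma \ref{facts}(1), $\GL_b(\Q)$ has no element of order $p$ when $b\leq L$. So $\ker\psi$ has order prime to $p$, and each chosen cycle $\sigma$ is the image of an element $g\in H$ of order $p$. For the same reason, $g$ acts as follows.
\begin{itemize}
\item It is trivial on $U_0$, and on every $U_i$ that $\sigma$ does not involve.
\item On an imprimitive $U_i$, it is trivial on each block that $\sigma$ fixes.
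\item On a primitive $U_i$ that $\sigma$ involves, it is $\sigma\otimes1$.
\end{itemize}
If $g$ and $g'$ come from different chosen cycles, this description shows that $(g-1)(g'-1)=0$. So the support of $g'$ lies in the fixed space of $g$, which is the orthogonal complement of the support of $g$.

\emph{Step 5: lifting.} It remains to verify the hypotheses of Lemma \ref{lift} for each such $g$, with $\psi(g)=\sigma\in\Delta_\alpha$. Let $r$ have order $(p-1)/2$ modulo $p$. Identify the points moved by $\sigma$ with $\mathbb F_p$ so that $\sigma$ adds $1$. Let $\eta$ multiply these points by $r$ and fix all others. It is a product of two cycles of equal length, so it is even, and we regard it as an element of $\Delta_\alpha$. It preserves every orbit of $\sigma$, and $\eta\sigma\eta^{-1}=\sigma^r$.

Choose $h\in H$ with $\psi(h)=\eta$. Both $\langle g\rangle$ and $h\langle g\rangle h^{-1}$ are Sylow $p$-subgroups of $(\ker\psi)\langle g\rangle$, so they are conjugate by an element of $\ker\psi$. After multiplying $h$ by that element, we have $hgh^{-1}=g^r$ and still $\psi(h)=\eta$.

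We claim that the fixed space $V^g$ is a direct sum of $h$-invariant subspaces of dimension at most $L$. On $U_0$, the element $h$ is trivial. On an imprimitive $U_i$, each orbit of $g$ on the blocks contributes one summand to $V^g$, of dimension $b$. This summand is $h$-invariant, since $h$ preserves the orbit and normalizes $\langle g\rangle$. On a primitive $U_i$, let $\sigma_i$ and $\eta_i$ be the $i$th coordinates of $\sigma$ and $\eta$, which may be trivial. The fixed space of $g$ is $(\St_{d_i})^{\sigma_i}\otimes\Q^b$, and $h$ acts as $\eta_i\otimes\xi$. Since $\eta_i$ is trivial on $(\St_{d_i})^{\sigma_i}$, this space is a sum of invariant copies of $\Q^b$. The claim follows.

So if $f$ is the order of an eigenvalue of $h$ on $\Lambda^g$, then $\varphi(f)\leq L$. By \eqref{prime}, $(p-1)/2$ does not divide $f$, and hence $r^f\not\equiv1\pmod p$. By Lemma \ref{lift}, $g$ is the image of a rotation.
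\end{proof}

\begin{thm}\label{main}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$, let $\Gamma$ be any nonuniform lattice in $\PU(n,1)$, and let $\nu$ be the number of cusps of $M=\mathbb H^n_\C/\Gamma$. Then
$$\vol(M)\geq\frac{\nu}{(\log n)^{9n}}\qquad\text{and}\qquad|\chi(M)|\geq\nu\left(\frac n{\log^{10}n}\right)^n .$$
In particular, the least value of $|\chi|$ among cusped complex hyperbolic $n$-orbifolds grows super-exponentially with $n$.
\end{thm}

\begin{proof}
For the first inequality, it is enough to show that $\vol(D_\infty/\Gamma_\infty)\geq(\log n)^{-9n}$ whichever cusp is placed at $\infty$. Put $L=\log(2m)$, so that $\log m\leq L\leq2\log n$.

Suppose first that $|G|<(60L^4)^{2m}$. Lemmas \ref{shimizu} and \ref{over} give
$$\vol(D_\infty/\Gamma_\infty)\geq\frac1{n\,(3600L^8)^m},$$
which is at least $(\log n)^{-9n}$ for large $n$.

Now suppose that $|G|\geq(60L^4)^{2m}$. By Lemma \ref{many}, there are $k_0\geq m/(2L^3)$ rotations with pairwise orthogonal supports. The dimensions of these supports add up to at most $m$. Keep the $k=\lfloor k_0/L\rfloor$ rotations whose supports have the smallest dimensions. For large $n$ we have $k\geq n/(4L^4)$. The total dimension of their supports is $s\leq m/L$, so $m^{8s}\leq e^{8m}$.

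We also need an upper bound for $|G|$. A finite abelian subgroup of $\GL_{2m}(\Q)$ acts on each irreducible rational summand through a cyclic group. If that cyclic group has order $f$, then the summand has dimension $\varphi(f)$, and $f\leq6^{\varphi(f)/2}$. So abelian subgroups of $G$ have order at most $6^m$. Since $G<\GL_m(\C)$, Lemma \ref{facts}(2) gives $|G|\leq6^m\,n!\leq6^mn^n$. Lemma \ref{gain} now yields
$$\vol(D_\infty/\Gamma_\infty)\geq\frac1{n\,(6e^8)^m\,(1200L^4)^n},$$
which is again at least $(\log n)^{-9n}$ for large $n$.

This proves the first inequality. By \eqref{GB} and the bound $(n+1)!\geq(n/e)^n$, it gives
$$|\chi(M)|\geq\nu\left(\frac{n}{4\pi e\log^9n}\right)^n ,$$
and the second inequality follows for large $n$.
\end{proof}

\section{An Application}

Wang's finiteness theorem \cite{Wang} states that for fixed $n\geq2$, there are only finitely many conjugacy classes of lattices in $\PU(n,1)$ whose covolume is below a given bound. For arithmetic lattices, finiteness theorems that also allow the ambient group to vary go back to Borel and Prasad \cite{BP}. For cusped complex hyperbolic orbifolds, we can now let the dimension vary without assuming arithmeticity.

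\begin{corollary}
For every $A>0$, there are only finitely many cusped finite volume complex hyperbolic orbifolds $M$, of all dimensions $n\geq2$ together, with $|\chi(M)|\leq A$. In particular, $|\chi|$ attains a positive minimum on the set of all such orbifolds.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the condition $|\chi(M)|\leq A$ bounds $n$. In each of the remaining dimensions, it bounds the volume by \eqref{GB}, and Wang's theorem applies.
\end{proof}

Among arithmetic orbifolds, the minimum occurs in dimension $9$ by \cite{ES}. We do not know whether that orbifold is also the smallest of all.

\end{document}
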